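# The largest cell in self-similar growth-fragmentation processes of positive index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-similar fragmentations of index $\alpha>0$ in which the fragments, called cells, may also grow. Let $[\omega_-,\omega_+]$ be the set on which the cumulant is nonpositive, and put $\beta=\omega_++\alpha$. For every such process that is supercritical and non-lattice, we prove that the largest cell at time $t$ has size $t^{-\rho+o(1)}$ in probability on survival, where $\rho=(1-\omega_-/\beta)/\alpha$. We also find the almost sure upper and lower exponents, which differ from each other. Thus Bertoin's exponent $1/\alpha$ fails as soon as growth is possible. Under Cramér's condition, the rescaled largest cell converges to a randomly scaled Fréchet law of index $\beta$, and the whole system of large cells converges to a stationary growth-fragmentation.

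## 1. Introduction

Many systems that break apart also grow. Cells gain mass between divisions, polymers lengthen between scissions, and the boundaries revealed by exploring a random planar map both stretch and split. For systems that only break, the probabilistic theory began with Kolmogorov and Filippov and reached its general form in the work of Bertoin [3]. Growth was incorporated in [4], and the resulting processes are now central in random geometry [5, 6]. We determine the size of the largest piece of such a system at a late time, when small pieces evolve more slowly than large ones.

### 1.1. Self-similar growth-fragmentation processes

Let $\mathcal P$ be the set of nonincreasing sequences $\mathbf s=(s_1,s_2,\dots)$ of nonnegative numbers tending to zero, with no constraint on their sum. Fix $\sigma\ge0$, $d\in\mathbb R$ and a measure $\nu$ on $\mathcal P\setminus\{(1,0,\dots)\}$ with $\int(1\wedge\log^2s_1)\,\nu(d\mathbf s)<\infty$.

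We first describe the system in **intrinsic time**. The log-size of a cell is a Lévy process with Gaussian coefficient $\sigma^2$, drift $d$ and jumps driven by $\nu$. At rate $\nu(d\mathbf s)$, a cell of size $x$ jumps to size $xs_1$ (it dies if $s_1=0$) and gives birth to cells of sizes $xs_2,xs_3,\dots$. These evolve independently by the same rules. This is a branching Lévy process in the sense of [8].

Write $\mathcal N_r$ for the set of cells alive at intrinsic time $r$, and $x_v$ for the size of $v\in\mathcal N_r$. Starting from size one, $\mathbb E\sum_{v\in\mathcal N_r}x_v^q=e^{r\kappa(q)}$ for $q\ge0$, where $0^0=0$ and the **cumulant** is
$$\kappa(q)=\tfrac12\sigma^2q^2+dq+\int\Big(\sum_is_i^q-1-q\log(s_1)\mathbf 1_{\{|\log s_1|<1\}}\Big)\nu(d\mathbf s)\in(-\infty,\infty].$$

Now fix $\alpha>0$ and let a cell of size $x$ run at speed $x^\alpha$. Formally, $v\in\mathcal N_r$ is seen at the **real time**
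$$b_v=\int_0^rx_v(r')^{-\alpha}\,dr',$$
where $x_v(r')$ is the size of its ancestor at intrinsic time $r'$. We call $b_v$ its clock. Let $X(t)=(X_1(t)\ge X_2(t)\ge\cdots)$ list the sizes seen at real time $t$. We also regard $X(t)$ as a point measure on $(0,\infty]$, with the vague topology.

Under the law $\mathbb P_x$ of the system started from size $x$, the process $X$ is distributed as $(xX(x^\alpha t))_{t\ge0}$ under $\mathbb P=\mathbb P_1$. This framework contains the pure fragmentations of [3] and the binary growth-fragmentations of [4, 5].

### 1.2. The size of the largest fragment

Write $X_1(t)=e^{-m_t}$. For conservative pure fragmentations, under an integrability condition, Bertoin [2] proved that
$$m_t/\log t\to1/\alpha\quad\text{almost surely.}\tag{1.1}$$
This was sharpened for splitting into equal pieces in [15]. Dyszewski, Johnston, Palau and Prochno [16] then treated regularly varying dislocation measures and located $m_t$ almost surely up to $o(1)$, with a correction of order $\log\log t$. In all these results the largest fragment exceeds the typical size $t^{-1/\alpha}$ by a subpolynomial factor only.

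When growth is allowed, Dadoun [14] proved that typical cells still have size of order $t^{-1/\alpha}$, and he also considered the largest cell. To our knowledge, the limit asserted there is again $1/\alpha$, in probability. Theorem A below shows that this value cannot hold when cells can grow. Bertoin, Budd, Curien and Kortchemski [5] studied the decay of $\mathbb E\sum_iX_i(t)^{\omega_+}$, with $\omega_+$ as below, which gives an upper bound on $X_1(t)$. We know of no earlier limit law for the largest cell in this setting.

### 1.3. Main results

**Assumption 1.**

1. $\kappa(0)\in(0,\infty]$, and $\kappa(q)\le0$ for some $q>0$.
2. Growth is possible: $\kappa(q)>0$ for all large $q$.
3. For some $r>0$, the log-sizes of the cells of $\mathcal N_r$ are not almost surely contained in one fixed discrete subgroup of $\mathbb R$.

We take $r=1$ in the last condition, which only fixes the unit of time. Since $\kappa$ is convex and lower semicontinuous, $\{\kappa\le0\}=[\omega_-,\omega_+]$ with $0<\omega_-\le\omega_+<\infty$. Put
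$$\beta=\omega_++\alpha,\qquad\gamma=\frac{\omega_+-\omega_-}\alpha,$$
$$\rho=\frac{1+\gamma}\beta=\frac1\alpha\Big(1-\frac{\omega_-}{\omega_++\alpha}\Big),\qquad\rho_*=\frac\gamma{\omega_+}=\frac1\alpha\Big(1-\frac{\omega_-}{\omega_+}\Big).$$
Then $0\le\rho_*<\rho<1/\alpha$. The survival event $\mathcal S=\{\mathcal N_r\ne\emptyset\text{ for all }r\}$ has positive probability.

**Theorem A.** *Under Assumption 1 and conditionally on $\mathcal S$, we have $m_t/\log t\to\rho$ in probability. Moreover, almost surely on $\mathcal S$,*
$$\liminf_{t\to\infty}\frac{m_t}{\log t}=\rho_*,\qquad\limsup_{t\to\infty}\frac{m_t}{\log t}=\rho.$$

Formally setting $\omega_+=\infty$ recovers (1.1). For the limit law we add Cramér's condition.

**Assumption 2.** We have $\omega_-<\omega_+$, and $\kappa$ is finite on a neighbourhood of $[\omega_-,\omega_+]$. With $\Sigma_q=\sum_is_i^q$,
$$\int\Sigma_q\log(\Sigma_q)\mathbf 1_{\{\Sigma_q>e\}}\,d\nu<\infty\qquad\text{for }q=\omega_\pm.\tag{1.2}$$

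Then $\sum_iX_i(t)^{\omega_-}$ converges in $L^1$ to a variable $W$, which is positive almost surely on $\mathcal S$.

**Theorem B.** *Under Assumptions 1 and 2, there are a constant $c\in(0,\infty)$ and a point process $\mathcal E$ on $(0,\infty)$, independent of $W$, with the following properties.*

1. *For every $x>0$,*
$$\lim_{t\to\infty}\mathbb P\big(t^\rho X_1(t)\le x\big)=\mathbb E\big[\exp(-cWx^{-\beta})\big].$$
2. *The process $\big(t^\rho X(t+st^{\alpha\rho})\big)_{s\ge0}$ converges, in finite-dimensional distributions and jointly with $W$, to the growth-fragmentation started from cells of sizes $W^{1/\beta}y$, $y\in\mathcal E$.*
3. *The growth-fragmentation started from $\mathcal E$ is stationary, and $\mathcal E$ is not a Poisson process.*

The law of $\mathcal E$ is given in (5.3).

For example, let a cell of size $x$ grow at speed $x^2/6$ and split at rate $x$ at a uniform point. Then $\alpha=1$ and $\kappa(q)=q/6+2/(q+1)-1$, so $\omega_-=2$ and $\omega_+=3$. Typical cells have size $t^{-1}$. The largest has size $t^{-1/2}$, with Fréchet fluctuations of index $4$. At exceptional times it reaches $t^{-1/3+o(1)}$.

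### 1.4. Overview

Section 2 discusses the assumptions and outlines the argument. Section 3 introduces the spine and studies its lifetime. Section 4 estimates the chance that a small cell has large descendants, and Section 5 deduces Theorem B. Sections 6 and 7 contain the two halves of Theorem A. A deviation estimate is postponed to the appendix.

## 2. Further discussion and proof ideas

### 2.1. The technical conditions

The requirement that $\kappa(q)\le0$ for some $q$ prevents explosion. For binary cell systems, its failure leads to local explosion [10]. Part 2 of Assumption 1 fails exactly when no cell can ever exceed the initial size, as one sees from the maximal inequality behind (3.3).

We impose no smoothness or regular variation on $\nu$. Condition (1.2) follows from the rest of Assumption 2 if the number of pieces per dislocation is bounded. The critical case $\omega_-=\omega_+$ is covered by Theorem A, but we leave its limit law open.

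### 2.2. Proof outline

This subsection is heuristic. At time $t$ there are about $t^{\omega_-/\alpha}$ cells of size $t^{-1/\alpha}$. A cell of size $x$ has a descendant of size $a\gg x$ with probability about $(x/a)^{\omega_+}$. The number of such climbs on the time scale $t$ is therefore $t^{-\gamma}a^{-\omega_+}$, which is of order one at $a=t^{-\rho_*}$.

A cell of size $a$ stays large only for a time of order $a^{-\alpha}$. Being large at a prescribed time thus costs a further factor $a^{-\alpha}/t$. This leaves $t^{-1-\gamma}a^{-\beta}$, which is of order one at $a=t^{-\rho}$. A similar mechanism, with rare independent families issued from the bulk, governs two-speed branching Brownian motion [13].

There are two obstacles. First, large cells come in families, so first moments give the wrong constant. We integrate over time and find the constant by implicit renewal theory, in the manner of [18, 19]. Second, we must return from time averages to a fixed time without any smoothness. We do so by moving the instant of a single jump, an idea used in [7] to prove absolute continuity of exponential functionals.

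## 3. Spines, Lévy processes and their lifetimes

Throughout, $C$ denotes a finite constant that may change from line to line.

### 3.1. A tagged cell

Under $\mathbb Q^\pm$, let $\eta$ be a Lévy process started from $0$, and let $\mathbf e$ be an independent exponential time of rate $-\kappa(\omega_\pm)\ge0$, such that
$$\mathbb Q^\pm[e^{z\eta_r};r<\mathbf e]=e^{r\kappa(\omega_\pm+z)}.$$
The same symbol denotes expectation. Set
$$A_r=\int_0^re^{-\alpha\eta_{r'}}dr',\qquad\zeta=A_{\mathbf e},\qquad\tau=A^{-1},\qquad Y_t=e^{\eta_{\tau(t)}}\quad(t<\zeta).$$
The many-to-one formula [8] states that, for $F\ge0$,
$$\mathbb E\sum_{v\in\mathcal N_r}x_v^{\omega_\pm}F\big(x_v(r'),r'\le r\big)=\mathbb Q^\pm\big[F(e^{\eta_{r'}},r'\le r);r<\mathbf e\big].\tag{3.1}$$
The branching property holds at fixed intrinsic times and at fixed real times, the latter being stopping lines (see [5, 6]). We write $\mathcal H_r$ and $\mathcal F_t$ for the respective filtrations. Stopping (3.1) when the clock reaches $t$ gives
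$$\mathbb E\sum_iX_i(t)^{\omega_\pm}F(\text{ancestral sizes of }i\text{ on }[0,t])=\mathbb Q^\pm\big[F(Y_s,s\le t);t<\zeta\big].\tag{3.2}$$

By Assumption 1, $\kappa$ is not affine. Hence $\eta$ is not deterministic and $\kappa$ is strictly convex where finite. Also, $\eta_1$ is non-arithmetic.

The process $\sum_{v\in\mathcal N_r}x_v^{\omega_+}$ is a supermartingale, and so is $e^{-\alpha\gamma\eta_r}\mathbf 1_{\{r<\mathbf e\}}$ under $\mathbb Q^+$. Therefore
$$\mathbb P_x\Big(\sup_tX_1(t)>y\Big)\le(x/y)^{\omega_+},\qquad\mathbb Q^+\Big(\sup_{r<\mathbf e}e^{-\alpha\eta_r}\ge y\Big)\le y^{-\gamma}.\tag{3.3}$$
For $0<p<\gamma$ we have $\kappa(\omega_+-\alpha p)<0$. By (3.3) and the Markov property, the $p$-th moments of the contributions to $\zeta$ of successive unit intervals are then finite and decay geometrically. Thus
$$\mathbb Q^+[\zeta^p]<\infty\qquad(0<p<\gamma).\tag{3.4}$$

### 3.2. Tools

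**From here until the end of Section 5, Assumption 2 is in force.** Then $\mathbf e=\infty$, and $\eta_1$ has mean $\kappa'(\omega_-)<0$ under $\mathbb Q^-$ and mean $\kappa'(\omega_+)>0$ under $\mathbb Q^+$. So $\zeta=\infty$ under $\mathbb Q^-$, while under $\mathbb Q^+$ it is the finite time at which $Y$ explodes. We use four known results.

**(a) Additive martingales** [9, Theorem 1.1], [12]. Suppose that $\kappa'(q)$ is finite and $q\kappa'(q)<\kappa(q)$. Then the martingale $e^{-r\kappa(q)}\sum_{\mathcal N_r}x_v^q$ is uniformly integrable if and only if the integral in (1.2) is finite. This holds if and only if its value at $r=1$ is in $L\log L$. In that case its limit is positive almost surely on $\mathcal S$.

For $q=\omega_-$, call the limit $W$. Fatou's lemma and the branching property give $\mathbb E[W\mid\mathcal F_t]\ge\sum_iX_i(t)^{\omega_-}$. Both sides have mean one, so they are equal. Hence $\sum_iX_i(t)^{\omega_-}\to W$ in $L^1$.

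For $q=\omega_+$, put $Z_n=\sum_{v\in\mathcal N_n}x_v^{\omega_+}$. Adding $\lambda\delta_{(1,1,0,\dots)}$ to $\nu$ increases $Z_1$ and adds $\lambda$ to $\kappa$. For large $\lambda$ the criterion applies to the enlarged system, and it yields
$$\mathbb E[Z_1\log_+Z_1]<\infty.\tag{3.5}$$
We extend $\mathbb Q^+$ to carry $Z_n$ by setting
$$\mathbb Q^+[F(\eta_n,A_n,Z_n)]=\mathbb E\sum_{v\in\mathcal N_n}x_v^{\omega_+}F(\log x_v,b_v,Z_n).$$

**(b) Scaling limit of the spine** [11, Theorem 1], [7]. Under $\mathbb Q^-$, the variable $tY_t^\alpha$ converges in law to some $R>0$ that has a density. Also, $\mathbb Q^+[1/\zeta]=\alpha\kappa'(\omega_+)<\infty$.

**(c) The law of $\zeta$ under $\mathbb Q^+$.** It has a density $k$ [7], and $\mathbb Q^+(\zeta>t)\sim c_1t^{-\gamma}$ with $c_1>0$ [18]. The function $\mathcal M(s)=\mathbb Q^+[\zeta^s]$ is analytic for $-1<\operatorname{Re}s<\gamma$, and
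$$\mathcal M(s)=\frac{s\,\mathcal M(s-1)}{-\kappa(\omega_+-\alpha s)}\qquad(0<\operatorname{Re}s<\gamma).$$
Unless $\eta$ is a compound Poisson process with positive drift, $\mathcal M$ decays faster than any power along each vertical line of its strip [20, Theorems 2.3 and 2.4].

**(d) Renewal theory** [17, Chapter XI]. Let $(S_j)$ be a non-arithmetic random walk with finite mean $\mu>0$. Its expected number of visits to a unit interval is uniformly bounded, and its overshoots are tight. For directly Riemann integrable $f$,
$$\sum_{j\ge0}\mathbb Ef(z+S_j)\to\mu^{-1}\int f\qquad(z\to-\infty).$$
Sampling at Poisson times gives the same statements for the potential measure of a Lévy process.

### 3.3. The density of the explosion time

**Lemma 3.1.** *The density $k$ has a version that is continuous on some half-line $(s_0,\infty)$ and satisfies $k(t)\sim c_0t^{-1-\gamma}$ as $t\to\infty$, with $c_0\in(0,\infty)$.*

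*Proof.* Suppose first that $\eta$ is compound Poisson with jump rate $\lambda$ and drift $d'>0$. Put $p=1/(\alpha d')$ and $m=\lambda p$. Decomposing at the first jump time $T$ gives
$$\zeta=p+e^{-T/p}(\zeta'-p),$$
where $\zeta'$ is independent of $T$ and has no atoms. Hence, for $t>p$,
$$k(t)=m(t-p)^{m-1}\,\mathbb Q^+\big[(\zeta'-p)^{-m};\zeta'>t\big].$$
So $k$ is continuous there and $(t-p)^{1-m}k(t)$ is nonincreasing. Compare $tk(t)$ with the integrals of $k$ over $[t,(1+\delta)t]$ and $[(1-\delta)t,t]$, and let $\delta\to0$. The tail estimate in (c) then gives the claim with $c_0=\gamma c_1$.

In all other cases, (c) and Mellin inversion show that $k$ is smooth, with
$$k(t)+t|k'(t)|\le C_pt^{-1-p}\qquad\text{for every }p\in(-1,\gamma).$$
We claim that, for almost every $t$,
$$k(t)=-\int_0^\infty\mathbb Q^+\big[e^{\alpha\eta_r}k'(te^{\alpha\eta_r})\big]dr.$$
This is a differentiated form of an identity in [1]. To verify it, integrate against $t^s\,dt$ with $0<\operatorname{Re}s<\gamma$. The integrals converge absolutely, and the right side gives $s\mathcal M(s-1)/(-\kappa(\omega_+-\alpha s))=\mathcal M(s)$.

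Changing measure from $\mathbb Q^+$ to $\mathbb Q^-$, we obtain
$$t^{1+\gamma}k(t)=\int_0^\infty\mathbb Q^-[f(\log t+\alpha\eta_r)]\,dr,\qquad f(z)=-e^{(1+\gamma)z}k'(e^z).$$
Taking $p$ on either side of $\gamma-1$ shows that the continuous function $f$ decays exponentially in both directions. By (d), the right side tends to $\gamma\mathcal M(\gamma-1)/(\alpha|\kappa'(\omega_-)|)>0$. ∎

## 4. Large descendants of a small cell

### 4.1. Test functions

Define the linear and nonlinear semigroups
$$P_tg(x)=\mathbb E_x\sum_ig(X_i(t)),\qquad U_tg(x)=1-\mathbb E_x\prod_i\big(1-g(X_i(t))\big),$$
and set both equal to zero for $t<0$. Write $g_a=g(\cdot/a)$.

Let $\mathcal G$ be the set of continuous $g:(0,\infty)\to[0,1]$ such that, for some $K\ge1$,
$$g(y)\le h(y):=Ky^{\omega_+}\mathbb Q^+(\zeta\le Ky^\alpha).$$
It contains every continuous $[0,1]$-valued function that vanishes near $0$. The advantage of $h$ is that its evolution is explicit. By (3.2) and the Markov property, for $t\ge0$,
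$$U_tg(x)\le P_th(x)=Kx^{\omega_+}\mathbb Q^+\big(t<x^{-\alpha}\zeta\le t+K\big)\le Kx^{\omega_+}.\tag{4.1}$$

**Lemma 4.1.** *If $g,g'\in\mathcal G$ and $s,a>0$, then $g_a$, $g+g'-gg'$ and $U_sg$ belong to $\mathcal G$.*

*Proof.* In view of (4.1), only the continuity of $U_sg$ needs proof. Let $X_u(t)$ be the size of the cell $u$ at real time $t$, or $0$ if it is absent, and put $g(0)=0$. By scaling,
$$U_sg(x)=1-\mathbb E\prod_u\big(1-g(xX_u(sx^\alpha))\big).$$
Clocks are continuous and strictly increasing, and births, jumps and deaths occur at Poisson times. So each $X_u$ is almost surely continuous at any fixed $t>0$.

Moreover, $\mathbb E\sum_uX_u(t)^{\omega_+}=\mathbb Q^+(\zeta>t)$ is continuous in $t$. By Scheffé's lemma, $t\mapsto(X_u(t)^{\omega_+})_u$ is continuous in $L^1$ of $\mathbb P$ times counting measure. Since $g(y)\le Ky^{\omega_+}$, the claim follows by generalised dominated convergence. ∎

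Now cut the genealogy at intrinsic time $n$. Call a cell seen at real time $t$ *early* if its intrinsic time is less than $n$. Every other cell descends from some $v\in\mathcal N_n$ with $b_v\le t$. For numbers $p_j\in[0,1]$ with sum $\Sigma$, we have $\Sigma(1-\Sigma)_+\le1-\prod(1-p_j)\le\Sigma$. Conditioning on $\mathcal H_n$ and using (4.1) therefore gives
$$U_tg(x)\ge\mathbb E_x\Big[(1-KZ_n)_+\sum_{v\in\mathcal N_n}U_{t-b_v}g(x_v)\Big],\tag{4.2}$$
$$U_tg(x)\le\mathbb E_x\sum_{i\text{ early}}g(X_i(t))+\mathbb E_x\sum_{v\in\mathcal N_n}U_{t-b_v}g(x_v).\tag{4.3}$$
The analogue of (4.3) for $P_th$ is an equality.

### 4.2. The time-integrated problem

**Proposition 4.2.** *For $g\in\mathcal G$, the limit*
$$\mathcal C(g)=\lim_{x\downarrow0}x^{-\omega_+}\int_0^\infty U_tg(x)\,dt$$
*exists and is finite. It is positive unless $g=0$. Moreover,*
$$\mathcal C(g_a)=a^{-\beta}\mathcal C(g),\qquad\mathcal C(U_sg)=\mathcal C(g),\tag{4.4}$$
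$$|\mathcal C(g)-\mathcal C(g')|\le C\sum_{j\in\mathbb Z}\ \sup_{e^j\le y\le e^{j+1}}y^{-\beta}|g(y)-g'(y)|.\tag{4.5}$$
*Finally, there is $c_2>0$ such that*
$$\mathbb P_x\Big(\sup_tX_1(t)>1\Big)\ge c_2x^{\omega_+}\qquad(x\le1).\tag{4.6}$$

*Proof. Existence.* Put $w(z)=e^{-\omega_+z}\int_0^\infty U_tg(e^z)\,dt$. By (4.1) and (3.4), for small $\varepsilon>0$,
$$w(z)\le K\,\mathbb Q^+[K\wedge e^{-\alpha z}\zeta]\le C(1\wedge e^{-\varepsilon z}).$$
By Lemma 4.1 and the domination (4.1), $w$ is continuous.

Let $\phi(z)=e^{-\beta z}h(e^z)$. Then $\int\phi=K^2\alpha^{-1}\mathbb Q^+[1/\zeta]<\infty$, and $e^{\alpha z}\phi(z)$ is nondecreasing. Hence
$$\sum_{j\in\mathbb Z}\sup_{[j,j+1]}\phi<\infty.\tag{4.7}$$
Integrating (4.2) and (4.3) over $t$, with $n=1$, gives
$$w(z)\ge\mathbb Q^+\big[(1-Ke^{\omega_+z}Z_1)_+\,w(z+\eta_1)\big],\tag{4.8}$$
$$w(z)\le\mathbb Q^+[w(z+\eta_1)]+\int_0^1\mathbb Q^+[\phi(z+\eta_r)]\,dr.$$
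So the continuous function $\Delta(z)=w(z)-\mathbb Q^+[w(z+\eta_1)]$ satisfies
$$-C\chi(z)\le\Delta(z)\le\int_0^1\mathbb Q^+[\phi(z+\eta_r)]\,dr,\qquad\chi(z):=\mathbb Q^+\big[1\wedge Ke^{\omega_+z}Z_1\big].$$

The function $\chi$ is nondecreasing, and it is integrable on $(-\infty,0]$ by (3.5). The upper bound is a mixture of translates of $\phi$, so it also has the property (4.7). For $z\ge0$ we have $|\Delta(z)|\le Ce^{-\varepsilon z}$. Thus $\Delta$ is directly Riemann integrable.

Since $\mathbb Q^+[w(z+\eta_n)]\to0$, iteration gives $w(z)=\sum_{j\ge0}\mathbb Q^+[\Delta(z+\eta_j)]$. By (d), $w(z)$ converges as $z\to-\infty$.

*Positivity.* Let $g\ne0$. The support of the potential measure of $\eta$ is a closed additive semigroup with elements of both signs. It is therefore a group, and it equals $\mathbb R$ by Assumption 1. Hence $w>0$ everywhere.

Take independent copies $(\eta^{(j)},Z^{(j)})$ of $(\eta_1,Z_1)$ under $\mathbb Q^+$. Put $z_j=z+\eta^{(1)}+\dots+\eta^{(j)}$, and let $J$ be the first $j$ with $z_j\ge-L$. Iterating (4.8) gives
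$$w(z)\ge\mathbb E\Big[w(z_J)\prod_{j<J}\big(1-Ke^{\omega_+z_j}Z^{(j+1)}\big)_+\Big].$$
By (d), the mean of the product is at least
$$1-\sum_j\mathbb E[\chi(z_j);z_j<-L]\ge1-C\int_{-\infty}^{1-L}\chi,$$
which exceeds $3/4$ for large $L$. Choose $D$ such that $\mathbb P(z_J>D)\le1/4$ for all $z\le-L$. For such $z$ we get $w(z)\ge\frac12\min_{[-L,D]}w$. So $\mathcal C(g)>0$.

The function $e^{-\omega_+z}\mathbb P_{e^z}(\sup_tX_1(t)>1)$ also satisfies (4.8), by (3.3) and the argument for (4.2). It is bounded below on compact sets, since the probability is positive and monotone in $z$. The same iteration proves (4.6).

*The remaining properties.* The first identity in (4.4) is scaling. The second holds because $U_tU_s=U_{t+s}$ and, by (4.1), $\int_0^sU_tg(x)\,dt=o(x^{\omega_+})$. For (4.5), use $|U_tg-U_tg'|\le P_t|g-g'|$, the bound on potentials in (d), and the identity
$$x^{-\omega_+}\int_0^\infty P_tf(x)\,dt=\int_0^\infty\mathbb Q^+\big[(xe^{\eta_r})^{-\beta}f(xe^{\eta_r})\big]dr.\qquad∎$$

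### 4.3. Passing to a fixed time

Fix $g\in\mathcal G$ and write $\mathcal C=\mathcal C(g)$. For $s\ge0$, put
$$u_a(s)=a^\beta U_sg_a(1),\qquad H_a(s)=a^\beta P_sh_a(1)=Ka^\alpha\int_s^{s+Ka^{-\alpha}}k.\tag{4.9}$$
Both are zero for $s<0$. We have $0\le u_a\le H_a$. As $a\to\infty$, $H_a\to K^2k$ in $L^1$, and also locally uniformly on $(s_0,\infty)$. By scaling and Proposition 4.2, $\int u_a=w(-\log a)\to\mathcal C$.

**Proposition 4.3.** *For almost every $s>s_0$, we have $u_a(s')\to\mathcal Ck(s)$ as $a\to\infty$ and $s'\to s$.*

*Proof.* Both $f_a=u_a$ and $f_a=H_a-u_a$ are nonnegative and satisfy
$$f_a(s)\ge\mathbb Q^+\Big[(1-Ka^{-\omega_+}Z_n)_+\,e^{\alpha\eta_n}f_{ae^{-\eta_n}}\big(e^{\alpha\eta_n}(s-A_n)\big)\Big].\tag{4.10}$$
For $u_a$ this is (4.2) after scaling. For $H_a-u_a$, subtract (4.3) from the corresponding equality for $P_th$.

*Step 1: weak convergence.* Let $\varphi\ge0$ be bounded and continuous. Integrate (4.10) for $u_a$ against $\varphi$, and write $a'=ae^{-\eta_n}$. The resulting inner integral is
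$$\int\varphi(A_n+e^{-\alpha\eta_n}r)\,u_{a'}(r)\,dr\ge\varphi(A_n)\int u_{a'}-\int\big|\varphi(A_n+e^{-\alpha\eta_n}r)-\varphi(A_n)\big|H_{a'}(r)\,dr.$$
We have $\zeta=A_n+e^{-\alpha\eta_n}\zeta'$ with $\zeta'$ an independent copy of $\zeta$. Therefore
$$\liminf_{a\to\infty}\int\varphi u_a\ge\mathcal C\,\mathbb Q^+[\varphi(A_n)]-K^2\,\mathbb Q^+|\varphi(\zeta)-\varphi(A_n)|.$$
As $n\to\infty$, the right side tends to $\mathcal C\int\varphi k$. The total masses converge too, so $u_a(s)\,ds\to\mathcal Ck(s)\,ds$ weakly.

Domination by $H_a$ gives uniform integrability. So for both choices of $f_a$ we have $f_a\to c_fk$ weakly in $L^1$, where $c_f=\mathcal C$ or $c_f=K^2-\mathcal C$ respectively.

*Step 2: smoothing.* We claim that the law of $(\eta_n,A_n)$ dominates a measure of the form $m(dz)\,p(z,b)\,db$ whose mass tends to one as $n\to\infty$.

Suppose $\eta$ has jumps, and choose $\delta>0$ such that jumps larger than $\delta$ in modulus occur. On the event that one occurs before time $n$, select one of them uniformly. Given everything else, its time is uniform on $[0,n]$. That time does not affect $\eta_n$, and $A_n$ is a strictly monotone bi-Lipschitz function of it. This proves the claim in this case.

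If $\eta$ has no jumps, it is a Brownian motion with drift. On $[0,n]$, write $\eta_r=\tilde\eta_r+N\min(r,n-r)$ with $N$ Gaussian and independent of $\tilde\eta$. Varying $N$ has the same effect.

Take the minimum of this measure and $\mathbb Q^+((\eta_n,A_n)\in\cdot\,,\,Z_n\le L_n)$, with $L_n$ large. This gives a measure $\mu_n=m_n(dz)\,p_n(z,b)\,db$ whose mass still tends to one. By (4.10),
$$f_a(s')\ge(1-Ka^{-\omega_+}L_n)_+\int m_n(dz)\int p_n(z,s'-e^{-\alpha z}r)\,f_{ae^{-z}}(r)\,dr.$$
Fix $z$ and truncate $p_n$ at a constant. The inner integral then converges as $a\to\infty$ and $s'\to s$, by Step 1, uniform integrability and the continuity of translations in $L^1$. Removing the truncation and applying Fatou's lemma, we get, for every $s$,
$$\liminf_{a\to\infty,\ s'\to s}f_a(s')\ge c_fk_n(s),\qquad k_n(s):=\int m_n(dz)\int p_n(z,s-e^{-\alpha z}r)\,k(r)\,dr.$$

Now $k_n$ is the density of a measure that is dominated by the law of $\zeta$ and has the same mass as $\mu_n$. Hence $\sup_nk_n=k$ almost everywhere. For almost every $s$, the lower limits of $u_a(s')$ and $H_a(s')-u_a(s')$ are thus at least $\mathcal Ck(s)$ and $(K^2-\mathcal C)k(s)$. Their sum $H_a(s')$ tends to $K^2k(s)$ when $s>s_0$, so both converge. ∎

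## 5. Proof of Theorem B

Put $\Lambda=c_0\,\mathcal C$, with $c_0$ as in Lemma 3.1.

**Proposition 5.1.** *For $g\in\mathcal G$ and every bounded random variable $V$,*
$$\mathbb E\Big[V\prod_i\big(1-g(t^\rho X_i(t))\big)\Big]\to\mathbb E\big[Ve^{-\Lambda(g)W}\big].\tag{5.1}$$

*Proof.* Let $a=t^{-\rho}$, so that $a^{-\beta}=t^{1+\gamma}$, and let $\varepsilon\in(0,1)$. Under $\mathbb Q^-$, put $Y=Y_{\varepsilon t}$ and $s_t=(1-\varepsilon)tY^\alpha$. By scaling,
$$F_t:=Y^{-\omega_-}U_{(1-\varepsilon)t}\,g_a(Y)=(tY^\alpha)^{1+\gamma}\,u_{a/Y}(s_t),$$
$$G_t:=Y^{-\omega_-}P_{(1-\varepsilon)t}\,h_a(Y)=(tY^\alpha)^{1+\gamma}\,H_{a/Y}(s_t).$$
Clearly $0\le F_t\le G_t$. Since $a^{-\alpha}=o(t)$, formulas (3.2) and (4.9) together with Lemma 3.1 give
$$\mathbb Q^-[G_t]=P_th_a(1)=t^{1+\gamma}H_a(t)\to K^2c_0,\tag{5.2}$$
and this mean does not depend on $\varepsilon$.

For fixed $\varepsilon$, (b) shows that $s_t$ converges in law to $s_\infty=R(1-\varepsilon)/\varepsilon$, which has a density. Also $a/Y\to\infty$ in probability, because $\rho<1/\alpha$. Pass to a representation in which these convergences are almost sure. By Proposition 4.3, on $\{s_\infty>s_0\}$,
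$$(F_t,G_t)\to(1-\varepsilon)^{-1-\gamma}s_\infty^{1+\gamma}k(s_\infty)\,\big(\mathcal C(g),K^2\big).$$
As $\varepsilon\to0$, we have $s_\infty\to\infty$, and this limit tends to $(\Lambda(g),K^2c_0)$ by Lemma 3.1.

We may therefore choose $\varepsilon=\varepsilon_t\to0$, with $\varepsilon_tt\to\infty$, such that $F_t\to\Lambda(g)$ and $G_t\to K^2c_0$ in probability. By (5.2) and Scheffé's lemma, $G_t$ converges in $L^1$. Hence so does $F_t$.

With $p_i=U_{(1-\varepsilon)t}\,g_a(X_i(\varepsilon t))$, formula (3.2) turns this into
$$\mathbb E\sum_i\big|p_i-\Lambda(g)X_i(\varepsilon t)^{\omega_-}\big|\to0.$$
Thus $\sum_ip_i\to\Lambda(g)W$ in $L^1$. Moreover $\mathbb E[X_1(\varepsilon t)^{\omega_+}]\le\mathbb Q^+(\zeta>\varepsilon t)\to0$, so the same display gives $\max_ip_i\to0$ in probability. Consequently
$$\mathbb E\Big[\prod_i\big(1-g_a(X_i(t))\big)\,\Big|\,\mathcal F_{\varepsilon t}\Big]=\prod_i(1-p_i)\to e^{-\Lambda(g)W}\quad\text{in }L^1.$$
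We may assume that $V$ is a function of the process. Then $\mathbb E[V\mid\mathcal F_{\varepsilon t}]\to V$ in $L^1$, and (5.1) follows. ∎

*Proof of Theorem B.* By (5.2), the point measures $t^\rho X(t)$ are tight on $(0,\infty]$. Consider a subsequential limit, taken jointly with $W$. By (5.1) and the continuity estimate (4.5), its conditional law given $W=w$ has generating functional $e^{-w\Lambda(g)}$, for almost every $w$.

Rescale one such law with $w>0$ by $w^{-1/\beta}$. By (4.4), we obtain a point process $\mathcal E$ with
$$\mathbb E\prod_{y\in\mathcal E}(1-g(y))=e^{-\Lambda(g)}\tag{5.3}$$
for all continuous $g:(0,\infty]\to[0,1]$ vanishing near $0$. Every subsequential limit is then distributed as $(W,W^{1/\beta}\mathcal E)$, with $\mathcal E$ independent of $W$.

Let $c$ be the supremum of $\Lambda(g)$ over those $g$ that vanish on $(0,1]$. It is finite by monotonicity and positive by Proposition 4.2. By (4.4),
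$$\mathbb P(\mathcal E\text{ has no atom in }(x,\infty])=e^{-cx^{-\beta}}.$$
So $\mathcal E$ has no atom at infinity, and part 1 follows. Approximating from below by compactly supported functions, and using (4.5) and (4.7), extends (5.3) to all $g\in\mathcal G$.

For part 2, take times $s_1<\dots<s_m$ and test functions $g^1,\dots,g^m$ as in (5.3). Define
$$g(x)=1-\mathbb E_x\prod_{j\le m}\prod_i\big(1-g^j(X_i(s_j))\big).$$
By the branching property and Lemma 4.1, $g\in\mathcal G$. Given $\mathcal F_t$, the process in part 2 is a growth-fragmentation started from $t^\rho X(t)$. Applying (5.1) and (5.3) to this $g$ proves part 2.

Stationarity follows from (5.3) and $\Lambda(U_sg)=\Lambda(g)$. Finally, suppose that $\mathcal E$ is Poisson with intensity $\mu$. Then $\mu(dy)=c\beta y^{-\beta-1}dy$ and $\Lambda(g)=\int g\,d\mu$. Since $\varepsilon^{-1}U_s(\varepsilon g)\to P_sg$ as $\varepsilon\to0$, Fatou's lemma and (4.4) give
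$$\int P_sg\,d\mu\le\int g\,d\mu=\int U_sg\,d\mu.$$
Hence $P_sg=U_sg$ almost everywhere. Letting $g$ increase to $1$ and using scaling, we find that at almost every time there is almost surely at most one cell. This is impossible, because $\kappa(0)>0$ forces $\nu(s_2>0)>0$. ∎

## 6. Upper bounds for the largest cell

We return to Assumption 1 alone. The following fixed-time estimate is proved in the appendix.

**Lemma 6.1.** *Let $0<\rho'<\rho$ and $a=t^{-\rho'}$. Then*
$$\mathbb Q^+\Big(t<\zeta,\ Y_t\ge a,\ \sup_{s\le t}Y_s\le t\Big)\le t^{-1-\gamma+o(1)}a^{-\alpha}.$$

**Proposition 6.2.** *Almost surely, $\liminf m_t/\log t\ge\rho_*$. For every $\rho'<\rho$, we have $\mathbb P(X_1(t)\ge t^{-\rho'})\to0$.*

*Proof.* By the branching property and (3.2)–(3.4),
$$\mathbb P\Big(\sup_{s\ge t}X_1(s)>y\Big)\le y^{-\omega_+}\mathbb Q^+(\zeta>t)\le y^{-\omega_+}t^{-\gamma+o(1)}.$$
The first claim follows from the Borel–Cantelli lemma with $t=2^j$ and $y=t^{-\rho_*+\varepsilon}$.

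For the second, we may take $\rho'>0$. By (3.3), the probability that some cell ever exceeds size $t$ is at most $t^{-\omega_+}$. By (3.2) and Lemma 6.1,
$$\mathbb P(X_1(t)\ge t^{-\rho'})\le t^{-\omega_+}+t^{\beta\rho'-1-\gamma+o(1)}\to0.\qquad∎$$

## 7. Lower bounds and proof of Theorem A

**Proposition 7.1.** *Under Assumptions 1 and 2, for every $\varepsilon>0$, each of the following events has positive probability:*
$$\Big\{\limsup\frac{m_t}{\log t}\le\rho+\varepsilon\Big\},\qquad\Big\{\liminf\frac{m_t}{\log t}\le\rho_*+\varepsilon\Big\}.$$

*Proof. The first event.* Apply (5.1) to a nonzero $g$ supported in $[1,2]$. This gives $p>0$ such that, for all large $s$, $X(s)$ has an atom in $[s^{-\rho},2s^{-\rho}]$ with probability at least $p$.

Since $\kappa(0)>0$, for large $D$ the mean number of $v\in\mathcal N_1$ with $|\log x_v|\le D$ and $b_v\le D$ exceeds one. Iterating this selection embeds a supercritical Galton–Watson process. So, for some $\delta>0$ and with positive probability, $\mathcal N_n$ contains for all large $n$ at least $e^{\delta n}$ cells with $|\log x_v|\le Dn$ and $b_v\le e^{Cn}$.

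For a large integer $j$, take $n=\lceil\sqrt{\log j}\,\rceil$. Each of these cells satisfies $x_v=j^{o(1)}$ and $x_v^\alpha(j-b_v)=j^{1+o(1)}$. Given $\mathcal H_n$, each therefore has, independently and with probability at least $p$, a descendant of size $j^{-\rho+o(1)}$ at real time $j$.

Such a descendant is small, and hence slow. With probability tending to one, it keeps at least half its size throughout $[j,j+1]$. The probability that all the cells fail is thus at most $(1-p/2)^{e^{\delta n}}$, which is summable in $j$. The Borel–Cantelli lemma proves the claim.

*The second event.* Let $y=t^{-\rho_*-\varepsilon}$. By (4.6),
$$\mathbb P\Big(\sup_{s\ge t}X_1(s)\le y\,\Big|\,\mathcal F_t\Big)\le\exp\Big(-c_2y^{-\omega_+}\sum_iX_i(t)^{\omega_+}\Big).$$
We also have
$$\sum_iX_i(t)^{\omega_+}\ge(t\log t)^{-\gamma}\sum_iX_i(t)^{\omega_-}\mathbf 1_{\{X_i(t)^\alpha\ge1/(t\log t)\}}.$$
The last sum tends to $W$ in $L^1$, by (3.2), (a) and (b). Since $y^{-\omega_+}=t^{\gamma+\varepsilon\omega_+}$, the conditional probability tends to zero in probability on $\{W>0\}$.

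Hence, with probability at least $\mathbb P(W>0)$, there are infinitely many integers $t$ for which $X_1(s)>t^{-\rho_*-\varepsilon}\ge s^{-\rho_*-\varepsilon}$ at some time $s\ge t$. ∎

**Lemma 7.2.** *A process satisfying Assumption 1 contains subsystems that satisfy Assumptions 1 and 2 and whose parameters $\omega_\pm$ are arbitrarily close to its own.*

*Proof.* Fix $M\ge1$ and kill every cell at the additional intrinsic rate $1/M$. At each dislocation $\mathbf s$, keep the $i$-th piece independently with probability
$$p_i=\exp\big(-(\log^2s_i+i-1)/M\big).$$
Delete the other pieces together with their futures. The first piece is deleted at a finite rate. After reranking, the remaining cells form a process of the same type. Its cumulant $\kappa_M$ is obtained from $\kappa$ by replacing $s_i^q$ with $p_is_i^q$ and subtracting $1/M$.

For every $q\ge0$ we have $p_is_i^q\le Cs_i^{\omega_+}$, and $\sum_ip_is_i^q$ is bounded. So $\kappa_M$ is finite on $[0,\infty)$. By monotone convergence, $\kappa_M\uparrow\kappa$, while $\kappa_M<0$ on $[\omega_-,\omega_+]$. For large $M$, therefore, $\kappa_M$ has two positive roots, and they converge to $\omega_\pm$.

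Each cell of $\mathcal N_1$ is kept with positive conditional probability, since the squared jumps along its ancestral line are summable. So the non-lattice condition is preserved.

It remains to check (1.2). Let $\Sigma'$ be the sum of $s_i^q$ over the kept pieces with $i\ge2$. Then
$$\mathbb E[\Sigma'^2]\le\sum_{i\ge2}p_is_i^{2q}+\Big(\sum_{i\ge2}p_is_i^q\Big)^2\le C\sum_{i\ge2}s_i^{\omega_+},$$
which is $\nu$-integrable. So is $p_1s_1^{2q}\mathbf 1_{\{s_1^q>e/2\}}$. These two bounds imply (1.2) for the subsystem. ∎

*Proof of Theorem A.* The exponents $\rho$ and $\rho_*$ are continuous functions of $\omega_\pm$, and the largest cell of a subsystem is at most $X_1(t)$. By Lemma 7.2, both events of Proposition 7.1 therefore have positive probability under Assumption 1 alone.

Let $E$ be either event. By scaling, $\mathbb P_x(E)$ does not depend on $x$. If $E$ occurs for the descendants of one cell, it occurs for the whole system. Hence $\mathbb P(E\mid\mathcal H_n)\ge\mathbb P(E)>0$ on $\mathcal S$. By Lévy's zero–one law, $E$ holds almost surely on $\mathcal S$.

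Letting $\varepsilon\to0$, we get $\limsup m_t/\log t\le\rho$ and $\liminf m_t/\log t\le\rho_*$ almost surely on $\mathcal S$. Proposition 6.2 now gives the value of the lower limit, and also the convergence in probability to $\rho$. That convergence is almost sure along a subsequence, so the upper limit equals $\rho$. ∎

## Appendix A. A deviation estimate for the spine

*Proof of Lemma 6.1.* We work under $\mathbb Q^+$. Write $\Pi$ for the Lévy measure of $\eta$, and $V_r=e^{-\alpha\eta_r}$. Fix $\varepsilon>0$ with $\alpha\rho'<1-2\varepsilon$, and put $n=\lceil t^\varepsilon\rceil$ and $\ell=t^{1-2\varepsilon}$. Call an event *negligible* if its probability is $O(t^{-2-\gamma})$.

*Step 1: reduction to a fixed intrinsic time.* Suppose that $\tau(t)>n$ and $\sup_{s\le t}Y_s\le t$. Then $\eta_r\le\log t$ and $A_r\le t$ for all $r\le n$.

Put $m=\lceil\log^3t\rceil$. Since $\eta$ is not deterministic, the Kolmogorov–Rogozin inequality [21] gives
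$$\sup_z\mathbb Q^+(\eta_m\in[z,z+D])\le C(1+D)m^{-1/2}.$$
So, from any starting point, $\eta$ lies outside $[-2\alpha^{-1}\log t,\log t]$ after time $m$ with probability at least $1/2$. If it lies below this interval, the clock gains more than $t$ during the next unit of time with probability at least $1/2$. The event just described thus has probability at most $(3/4)^{\lfloor n/(m+1)\rfloor}$, and it is negligible.

On the remaining event, apply the strong Markov property at $\tau(t)\le n$. With probability bounded below, $\eta$ is not killed and falls by at most a fixed constant during the next unit of time. In that case, with $j=\lceil\tau(t)\rceil$ and $b=Ca^{-\alpha}<\ell$, the following event occurs:
$$E_j=\{j<\mathbf e,\ A_j\in[t,t+b],\ V_j\le b\}.$$
It therefore suffices to prove that, uniformly in $1\le j\le n$,
$$\mathbb Q^+(E_j)\le Cb\,\ell^{-1-\gamma}.\tag{A.1}$$
Summing over $j$ and letting $\varepsilon\to0$ will then give the lemma.

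Fix $\delta>0$, to be chosen below. Call a jump of $\eta$ at a time $r\le j$ *big* if its modulus exceeds $\delta$. Call it *useful* if it is big and $\max(V_{r-},V_r)\ge\ell$.

*Step 2: paths with a useful jump.* Inserting a big jump $y$ at time $r$ changes $A_j$ into $A_r+e^{-\alpha y}(A_j-A_r)$. This is a monotone function of $r$, with derivative $(1-e^{-\alpha y})V_r$. Where the inserted jump is useful, that is, where $V_r(1\vee e^{-\alpha y})\ge\ell$, the derivative has modulus at least $(1-e^{-\alpha\delta})\ell$.

The set of $r$ at which the insertion is useful and produces $E_j$ thus has Lebesgue measure at most $Cb/\ell$. It is empty unless $\sup_{r<\mathbf e}V_r\ge\ell/(1\vee e^{-\alpha y})$. By Mecke's formula and (3.3), the probability that $E_j$ occurs with a useful jump is at most
$$Cb\,\ell^{-1-\gamma}\int_{|y|>\delta}(1\vee e^{-\alpha\gamma y})\,\Pi(dy).$$
The integral is finite because $\kappa(\omega_\pm)<\infty$.

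*Step 3: no useful jump, and $\sigma=0$.* On $E_j$, the process $V$ starts below $\ell$, reaches at least $t/n$, and ends below $\ell$. Put $D_t=\varepsilon(\log t)/(2\alpha)$. If there is no useful jump, then for large $t$ the process $\eta$ falls by $D_t$ on one interval free of big jumps, and rises by $D_t$ on another such interval.

Between big jumps, $\eta$ is the sum of a linear drift and the martingale $\eta'$ of compensated small jumps. On one of the two intervals the drift does not help, so $\eta'$ moves by at least $D_t$ there.

Since $\Pi\ne0$, there is a constant $C_1$, independent of small $\delta$, with the following property. Outside a negligible event, every subinterval of $[0,n]$ of length $T=C_1\log t$ contains a big jump. By Doob's inequality, for any $\theta>0$, the probability that $\eta'$ moves by $D_t$ within some such subinterval is at most
$$Cn\exp\Big(-\tfrac12\theta D_t+2T\int_{|y|\le\delta}\big(e^{\theta|y|}-1-\theta|y|\big)\,\Pi(dy)\Big).$$
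Choosing first $\theta$ large and then $\delta$ small makes this negligible.

*Step 4: no useful jump, and $\sigma>0$.* Take $\delta=1$. If $A_1>t/2$, then $\eta$ with its big jumps removed moves by at least $D_t$ during $[0,1]$. That process has all exponential moments, so this event is negligible.

Suppose instead that $A_1\le t/2$. Write $\eta_r=\tilde\eta_r+\sigma N(r\wedge1)$, where $N$ is standard Gaussian and independent of $\tilde\eta$. Then $A_j$ is decreasing in $N$, and on the event under consideration
$$|\partial_NA_j|\ge\alpha\sigma(A_j-A_1)\ge\alpha\sigma t/2.$$
Given $\tilde\eta$ and $\mathbf e$, that event therefore has probability at most $Cb/t$.

Outside the negligible event $\{|N|>(\log t)^{2/3}\}$, it also forces $\sup_{r<\mathbf e}e^{-\alpha\tilde\eta_r}\ge\ell$. Since $V\ge e^{-\alpha\tilde\eta}$ when $N\le 0$, the probability of this last event is at most $2\ell^{-\gamma}$ by (3.3). The total contribution is at most $Cbt^{-1}\ell^{-\gamma}$, up to a negligible term. This completes the proof of (A.1). ∎
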